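# CONFORMALLY FLAT BULK VISCOUS MODELS WITH HEAT FLOW: THE GENERAL SOLUTION AND ALL BIANCHI TYPES

Claude

*Autonomous unpublished manuscript*

**Abstract.** All conformally flat solutions of Einstein's equations for a bulk viscous fluid with non-zero heat flow are obtained locally, with no assumption on symmetry, shear or rotation. They correspond to timelike surfaces in a flat six-dimensional space. The spatially homogeneous solutions are then classified for every Bianchi type. They form two locally rotationally symmetric families and one rotating family of type VI$_h$, which requires $\rho+\Lambda<0$. Type V models never rotate, and they can approach isotropy when the bulk viscosity is a power of the density.

## 1. Introduction

Conformal flatness reduces the metric to one unknown function, so one may hope to find every solution for a given source. Stephani (1967) did this for perfect fluids. Solutions with heat flow were given by Maiti (1982) and by Banerjee, Dutta Choudhury and Bhui (1989), and have recently been applied to peculiar velocities by Sussman *et al.* (2026). In these works the flow has neither shear nor rotation.

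Tilted homogeneous models (King and Ellis, 1973) are a natural place to look for more general flows. Bali and Meena (2004) found conformally flat tilted type V models with heat conduction. Pradhan and Rai (2003) added bulk viscosity, and Pradhan and Srivastava (2004) added a varying cosmological term. Pawar and Dagwal (2010) treated plane symmetry. The three viscous studies start from a locally rotationally symmetric (LRS) metric and impose $A=B^n$ on its scale factors. Pradhan and Rai describe the resulting models as rotating and as never approaching isotropy.

Our method has geometric precedents. Conformally flat spaces are hypersurfaces of a light cone (Brinkmann, 1923; Asperti and Dajczer, 1989; Liu, Umehara and Yamada, 2010). Describing a hypersurface through the leaf space of a degenerate foliation is the idea of the Gauss parametrization (Dajczer and Gromoll, 1985). Ganchev and Mihova (2011) studied the Riemannian analogue of the perfect fluid case. Richardson and Ishak (2007) recovered the flow in warped products from the isotropy of the pressure.

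In this paper we drop the relation $A=B^n$, the LRS form of the metric, and homogeneity itself. Theorem 1 gives the general solution with heat flow. Theorem 2 lists all its Bianchi members, and Theorem 3 determines which of them rotate. To our knowledge these results are new. Theorem 4 gives isotropizing type V models that obey both an equation of state and a viscosity law. All fields are smooth, and the classifications are local.

## 2. The metric and field equations

In units $8\pi G=1$, the field equations are

$$
\mathrm{Ric}-\tfrac12Rg+\Lambda g=(\rho+\bar p)\,u\otimes u+\bar p\,g+q\,(u\otimes e+e\otimes u),\qquad \bar p=p-\xi\theta. \tag{1}
$$

Here $u$ is the unit flow vector, $\theta$ its expansion and $\xi$ the bulk viscosity. The heat flow is $qe$, where $e$ is a unit vector orthogonal to $u$. **Throughout, $q\neq0$.** A varying $\Lambda$ can be absorbed into $\rho$ and $\bar p$.

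Put $k=(\rho+\Lambda)/3$ and $\mu=\rho+\bar p$. In terms of the Schouten tensor $P=\frac12(\mathrm{Ric}-\frac16Rg)$, Eq. (1) reads

$$
2P=kg+N,\qquad N=\mu\,u\otimes u+q\,(u\otimes e+e\otimes u). \tag{2}
$$

We use the same letter for a symmetric tensor and its endomorphism. Let $E=\mathrm{span}(u,e)$ and $D=E^\perp$. Then

$$
ND=0,\qquad Nu=-\mu u-qe,\qquad Ne=qu. \tag{3}
$$

On $E$, the map $N$ has trace $-\mu$ and determinant $q^2$, and it is not a multiple of the identity. So $D$ is the only two-dimensional eigenspace of $P$, and $e$ spans one of the two lines in $E$ on which the quadratic form $N$ vanishes. Killing fields therefore preserve all the quantities in (2).

When the Weyl tensor vanishes, $\nabla P$ is totally symmetric. Take $X,Y\in D$ and $U,V\in E$. The components of this condition with three, two and one arguments in $D$ give, respectively,

$$
X(k)=0,\qquad (\nabla_XY)_E=-g(X,Y)W,\qquad N(\nabla_UX,V)=-(\nabla_XN)(U,V), \tag{4}
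$$

where $W=N^{-1}\mathrm{grad}\,k\in E$. In particular $D$ is integrable. These are standard properties of Codazzi tensors (Derdziński, 1981).

Let $\mathbb R^{4,2}$ be the space of triples $(x,a,b)$, with $x$ in Minkowski space and quadratic form $x\cdot x+2ab$. A conformally flat metric $g=\Phi^{-2}dx\cdot dx$ equals $\langle dF,dF\rangle$, where

$$
F=\Phi^{-1}\left(x,\,1,\,-\tfrac12x\cdot x\right),\qquad \langle F,F\rangle=0. \tag{5}
$$

For any immersion $F$ into the null cone that induces a Lorentzian metric $g$, let $F^*$ be the null normal with $\langle F,F^*\rangle=1$. The Gauss and Weingarten formulae take the form

$$
\nabla_i\nabla_jF=-g_{ij}F^*-P_{ij}F,\qquad dF^*=dF\circ P. \tag{6}
$$

The Gauss equation shows that $g$ is conformally flat and that this $P$ is its Schouten tensor. The linear system (6) involves only $g$, so $F$ is unique up to $O(4,2)$. Hence each Killing field $Q$ determines $\hat Q\in\mathfrak{so}(4,2)$ with $dF(Q)=\hat QF$ and $dF^*(Q)=\hat QF^*$.

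## 3. Solution of the field equations

### 3.1 The general solution

Let $\Sigma\subset\mathbb R^{4,2}$ be a surface with Lorentzian induced metric and second fundamental form $\mathrm{II}$. Its normal spaces have signature $(3,1)$. Define

$$
M_\Sigma=\{(s,F):\ s\in\Sigma,\ \ F\perp T_s\Sigma,\ \ \langle F,F\rangle=0,\ \ \langle F,s\rangle=1\}. \tag{7}
$$

The vector $F$ and the normal part of $s$ span a Lorentzian plane. So $M_\Sigma$ is a four-manifold, and its fibres over $\Sigma$ are spacelike surfaces. Define an endomorphism $S$ of $T_s\Sigma$ by

$$
\langle S\,\cdot,\cdot\rangle=-\langle \mathrm{II}(\cdot,\cdot),F\rangle .
$$

Differentiating $F\perp T\Sigma$ shows that the part of $dF$ tangent to $\Sigma$ is $S\,ds$.

Suppose that $S$ is invertible. Then $F$ is an immersion, since a vector killed by $dF$ must be tangent to a fibre. The image of $dF$ is $\{F,s\}^\perp$, so $g=\langle dF,dF\rangle$ is Lorentzian. With $k=-\langle s,s\rangle$ we have $F^*=s+\frac12kF$. Equation (6) then gives, for $N=2P-kg$,

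$$
ds=\tfrac12\,(dF\circ N-F\,dk),\qquad N=2\langle S\,ds,ds\rangle. \tag{8}
$$

The kernel $D$ of $N$ is thus the tangent plane of the fibre. Put $E=D^\perp$. By the first equation in (8), $\varphi=2\,ds\circ N^{-1}$ is an isometry from $E$ to $T\Sigma$. By the second, $\langle S\,ds(U),\varphi V\rangle=g(U,V)$. Therefore

$$
\varphi=S\,ds|_E,\qquad S=2\varphi N^{-1}\varphi^{-1},\qquad dF(U)=\varphi U+dk(N^{-1}U)\,F\quad(U\in E). \tag{9}
$$

Now suppose that a unit timelike vector $w$ satisfies $\langle Sw,w\rangle=0$. This is an open condition, because $S$ is invertible. Put $u=\varphi^{-1}w$ and complete it to an orthonormal basis $u,e$ of $E$. Then $g(N^{-1}u,u)=0$, so $Ne=qu$ with $q\ne0$. Hence $N$ has the form (2), and the field equations hold.

Conversely, take any conformally flat solution and define $s=F^*-\frac12kF$. Equations (2) and (6) give the first equation in (8). Since $dk(D)=0$, the kernel of $ds$ is exactly $D$. So $s$ maps locally onto a surface $\Sigma$, whose metric $\frac14g(N\cdot,N\cdot)|_E$ is Lorentzian. Also $\langle F,s\rangle=1$ and $\langle F,ds\rangle=0$, so $(s,F)$ is a local diffeomorphism into $M_\Sigma$. The second equation in (8) shows that $S$ is invertible, and $w=\varphi u$ satisfies $\langle Sw,w\rangle=0$ by (3) and (9).

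Taking the trace and determinant of $S$ in (9) completes the proof of the following result.

> **Theorem 1.** Let $\Sigma\subset\mathbb R^{4,2}$ be any timelike surface. On the open part of $M_\Sigma$ where $S$ is invertible and $\langle Sw,w\rangle=0$ for some unit timelike $w$, the metric $\langle dF,dF\rangle$ is a conformally flat solution of (1), with $u=\varphi^{-1}w$ and
> $$\rho+\Lambda=-3\langle s,s\rangle,\qquad \rho+\bar p=-\frac{2\,\mathrm{tr}\,S}{\det S},\qquad q^2=\frac4{\det S}. \tag{10}$$
> Every conformally flat solution with $q\neq0$ is locally of this form.

The solution depends on four free functions of two variables and needs no integration. In the coordinates (5), write $s=(b,-2a_1,a_0)$ as a function of two parameters. Equation (7) then says that $\Phi$ is the envelope of the two-parameter family of quadratics $a_0+b\cdot x+a_1\,x\cdot x$. For any viscosity law, such as $\xi=\xi_0\rho^m$, the pressure is $p=\bar p+\xi\theta$.

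### 3.2 Bianchi models with $D$ tangent to the orbits

Now let $\mathfrak g$ be a three-dimensional Lie algebra of Killing fields with three-dimensional spacelike orbits $t=\text{const}$. Suppose first that $D$ is tangent to the orbits on an open set.

The geodesic unit normal $e_0$ then lies in $E$. Complete it to an invariant orthonormal basis $e_0,e_1$ of $E$, and let $J$ interchange $e_0$ and $e_1$. For $X\in D$ put

$$
j=g(\nabla_Xe_0,e_1)=g(\nabla_{e_1}e_0,X).
$$

The components of $N$ in this basis depend only on $t$, so the last equation in (4) becomes

$$
(\nabla_UX)_E=j\,(J-N^{-1}JN)\,U. \tag{11}
$$

On the other hand, $g(\nabla_UX,e_0)=-g(X,\nabla_Ue_0)=j\,g(JU,e_0)$, as one checks for $U=e_0$ and $U=e_1$. Hence $j\,g(N^{-1}JNU,e_0)=0$ for every $U\in E$. Since $N^{-1}JN$ is invertible, $j=0$. By (11), $E$ is integrable with totally geodesic leaves.

In coordinates adapted to $E$ and $D$ we therefore have $g=g_E+g_D$, with $g_E=-dt^2+A^2dx^2$ independent of the coordinates along $D$. The invariant $\partial_t\ln A$ depends only on $t$, so we may take $A=A(t)$. By (4),

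$$
\partial_tg_D=2g(W,\partial_t)\,g_D,\qquad \partial_xg_D=2g(W,\partial_x)\,g_D .
$$

Both coefficients depend only on $t$. Compatibility makes $g(W,\partial_x)$ a constant $a$. Thus

$$
g=-dt^2+A^2dx^2+r^2g_2,\qquad r=B(t)e^{ax}, \tag{12}
$$

where $g_2$ is a fixed two-metric, of curvature $K$. The sectional curvature of $D$ is $k=K/r^2-|d\ln r|^2$. It depends only on $t$, so $K$ is constant and $aK=0$.

The product metric $r^{-2}g$ is conformally flat exactly when $r^{-2}g_E$ has curvature $-K$. If $a\ne0$, scale $x$ so that $a=1$ and put $d\eta=dt/A$. With a prime for $d/d\eta$, the condition is $(\ln A/B)''=0$. After rescaling $y$ and $z$,

$$
g=A^2(-d\eta^2+dx^2)+B^2e^{2x}(dy^2+dz^2),\qquad A=Be^{c\eta}, \tag{13}
$$

with $c$ constant and $B(\eta)$ arbitrary. If $a=0$, put $d\eta=dt/B$ and $f=A/B$. Then

$$
g=B^2(-d\eta^2+f^2dx^2+g_2),\qquad f''+Kf=0. \tag{14}
$$

The algebra $\mathfrak g$ preserves $t$, $D$ and $E$. It therefore lies in the four-dimensional algebra generated by the isometries of $g_2$ and the $x$-translation, the latter combined with a dilation in (13). The transitive three-dimensional subalgebras are of type V or VII$_h$ for (13). For (14) they are of type I or VII$_0$ if $K=0$, and of type III if $K<0$. There is none if $K>0$, the Kantowski–Sachs case.

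It remains to find the fluid. The mixed curvature of (12) gives $N|_E=-2\nabla dr/r-2kg_E$. Put $H=B'/B$. In the frame $e_0,e_1$,

$$
k=\frac{H^2-1}{A^2},\quad N_{00}=\frac{2(H^2-1+cH-H')}{A^2},\quad N_{01}=\frac{2c}{A^2},\quad N_{11}=\frac{2cH}{A^2} \tag{15}
$$

for (13), and

$$
k=\frac{K+H^2}{B^2},\quad N_{00}=\frac{2(K+H^2-H')}{B^2},\quad N_{01}=0,\quad N_{11}=\frac{2(Hf'/f-K)}{B^2} \tag{16}
$$

for (14). Write $u=\cosh\lambda\,e_0+\sinh\lambda\,e_1$ and $v=\tanh\lambda$. Equation (2) is equivalent to

$$
N_{00}v^2+2N_{01}v+N_{11}=0,\qquad q=-(N_{00}v+N_{01}),\qquad \mu=N_{00}-N_{11}. \tag{17}
$$

So these metrics are solutions with $q\neq0$ exactly where the quadratic has a simple root in $(-1,1)$.

### 3.3 Bianchi models with $D$ transverse to the orbits

Suppose now that $D$ is nowhere tangent to the orbits on an open set. Then $dk$ vanishes on $D$ and on the orbits, so $k$ is constant. It follows that $s$ is normal to $\Sigma$ and, by (9), that $dF(E)=T\Sigma$. We shall use the following fact twice.

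$(*)$ *An invariant function whose differential vanishes on $E$ is constant.*

Indeed, its gradient is normal to the spacelike orbits and also lies in the spacelike plane $D$.

The algebra $\mathfrak g$ acts transitively on $\Sigma$, by $ds(Q)=\hat Qs$. Let $Z$ span the isotropy algebra of a point $s$. Then $\hat Zs=0$ and $\hat ZF\neq0$. Also $\hat Z$ preserves the tangent space, the normal space and $\mathrm{II}$ at $s$.

**Step 1: $\hat Z$ vanishes on $T_s\Sigma$.** Otherwise we can scale $Z$ so that $\hat Ze_\pm=\pm e_\pm$ for a null basis $e_\pm$. Then

$$
\hat Z\,\mathrm{II}(e_\pm,e_\pm)=\pm2\,\mathrm{II}(e_\pm,e_\pm).
$$

These two vectors do not both vanish, because $S$ is not a multiple of the identity. So on the normal space $\hat Z$ is a boost with eigenvalues $\pm2$, combined with a rotation of the orthogonal spacelike plane. That plane contains $s\neq0$, so the rotation is trivial.

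Let $\nu$ be a unit vector of that plane orthogonal to $s$. It is fixed by the isotropy and so extends to an invariant normal field. Invariance gives $\hat Z\nabla^\perp_{e_\pm}\nu=\pm\nabla^\perp_{e_\pm}\nu$. Since $\pm1$ are not eigenvalues on the normal space, $\nabla^\perp\nu=0$.

The invariant function $\langle F,\nu\rangle$ then has differential $\langle dF,\nu\rangle$, which vanishes on $E$. By $(*)$ it vanishes identically, so $\nu\in\mathrm{span}(F,s)$. As $\hat Z$ kills $\nu$ and $s$ but not $F$, the vector $\nu$ is parallel to $s$. This is a contradiction.

**Step 2: $\hat Z$ is a null rotation and $k<0$.** By Step 1, $Z$ induces a Killing field of $\Sigma$ whose 1-jet vanishes at a point. Hence $\hat Zs=0$ on all of $\Sigma$, and $\mathbb RZ$ is an ideal. The map $\hat Z$ is skew and non-zero, vanishes on $T\Sigma$, and has a kernel in the four-dimensional normal space. So it has rank two. Its image $\Pi$ is a fixed $\mathfrak g$-invariant plane, everywhere normal to $\Sigma$ and orthogonal to $s$.

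Suppose that $Z$ is central. Then $g(Z,Z)=-\langle\hat Z^2F,F\rangle>0$ is invariant. Its differential $-2\langle\hat Z^2F,dF\rangle$ vanishes on $E$, and so vanishes identically by $(*)$. Thus $\hat Z^2F$ lies in $\mathrm{span}(F,s)$. Being orthogonal to $s$, it is

$$
\hat Z^2F=-g(Z,Z)\,(s+kF).
$$

Differentiating along $U\in E$ gives $0=\frac12NU+kU$, which contradicts (3).

Therefore $[\hat Q,\hat Z]=\hat Z$ for some $Q\in\mathfrak g$, and $\mathrm{tr}\,\hat Z^2=0$. This means that $\Pi$ is degenerate. Write $\Pi=\mathrm{span}(\ell,\nu)$, with $\ell$ null and $\nu$ now a constant unit spacelike vector orthogonal to $\ell$.

The normal vector $s$ is orthogonal to $\ell$, so it is spacelike or parallel to $\ell$. If $k=0$, the surface $\Sigma$ would lie in the line $\mathbb R\ell$. Hence $k=-1/L^2<0$. We scale the metric so that $L=1$ and restore $L$ at the end.

**Step 3: the metric.** We have $\Pi^\perp=\mathbb R^{2,1}\oplus\mathbb R\ell$. So $\Sigma$ is a graph $s=s_0+\psi\ell$ over the unit de Sitter surface $\langle s_0,s_0\rangle=1$ in $\mathbb R^{2,1}$, and has the same metric $g_\Sigma$. Then

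$$
\mathrm{II}=-g_\Sigma\,s-\mathcal B\,\ell,\qquad \mathcal B=-(\nabla d\psi+\psi g_\Sigma),\qquad S=1+\zeta\mathcal B, \tag{18}
$$

where $\zeta=\langle F,\ell\rangle$. Since $s$ and $\ell$ are parallel normal fields, $\mathcal B$ is a Codazzi tensor.

The null normal $F$ is not parallel to $\ell$, because $\langle F,s\rangle=1$. So $\zeta\neq0$, and we choose the sign of $\ell$ to make $\zeta>0$. Put $y=\langle F,\nu\rangle/\zeta$. Both $d\zeta$ and $dy$ vanish on $E$. On a fibre,

$$
F=s+\zeta y\,\nu+\zeta\,\ell^*-\frac{1+\zeta^2y^2}{2\zeta}\,\ell,
$$

where $\ell^*$ is the null normal orthogonal to $s$ and $\nu$ with $\langle\ell,\ell^*\rangle=1$. With (9), this gives

$$
g=\langle S\,ds,S\,ds\rangle+\zeta^{-2}d\zeta^2+\zeta^2dy^2. \tag{19}
$$

**Step 4: homogeneity.** The quotient $\mathfrak g/\mathbb RZ$ is a transitive two-dimensional subalgebra of $\mathfrak{so}(2,1)$, and hence the stabilizer of a null line. In suitable coordinates it is spanned by $\partial_x$ and $\tau\partial_\tau+x\partial_x$, with $\tau>0$ and

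$$
g_\Sigma=-(\theta^0)^2+(\theta^1)^2,\qquad \theta^0=d\tau/\tau,\qquad\theta^1=dx/\tau .
$$

Each $\hat Q$ preserves $\Pi$ and so maps $\ell$ and $\nu$ into $\mathbb R\ell$. Thus $Q(\zeta)$ and $Q(\zeta y)$ are constant multiples of $\zeta$. Moreover $Q(\zeta)=0$ when $Q$ is $Z$ or a commutator. Therefore, for some constant $\kappa$,

$$
\mathfrak g=\mathrm{span}\,(\partial_x,\ \partial_y,\ \tau\partial_\tau+x\partial_x-\kappa\zeta\partial_\zeta+\kappa y\partial_y). \tag{20}
$$

The orbits are the level sets of $\chi=\zeta\tau^\kappa$. Since $S$ is invariant, the components of $\mathcal B$ are

$$
\mathcal B^0=\tau^\kappa(b_0\theta^0+\beta\theta^1),\qquad \mathcal B^1=\tau^\kappa(-\beta\theta^0+b\,\theta^1),
$$

with $b_0,b,\beta$ constant. The Codazzi equations are $d\mathcal B^0=\theta^1\wedge\mathcal B^1$ and $d\mathcal B^1=\theta^1\wedge\mathcal B^0$. They give $(\kappa-2)\beta=0$ and $b_0=(1-\kappa)b$. Hence

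$$
g=L^2\left[-\frac{(S_0\,d\tau+\beta\chi\,dx)^2}{\tau^2}+\frac{(S_1\,dx-\beta\chi\,d\tau)^2}{\tau^2}+\frac{d\zeta^2}{\zeta^2}+\zeta^2dy^2\right], \tag{21}
$$

$$
S_0=1+(1-\kappa)b\chi,\qquad S_1=1+b\chi,\qquad(\kappa-2)\beta=0 .
$$

Conversely, every such $\mathcal B$ arises in (18) from

$$
\psi=-\frac{b\,\tau^\kappa}{\kappa+1}+\beta\left(\frac{x\tau}2-\frac{x^3}{6\tau}\right),
$$

with the first term replaced by $-b\tau^{-1}\ln\tau$ when $\kappa=-1$. So Theorem 1 applies. The conditions that $d\chi$ be timelike, that $S$ be invertible and that $w$ exist are

$$
\kappa^2(S_1^2-\beta^2\chi^2)>(S_0S_1+\beta^2\chi^2)^2>0,\qquad S_1v^2-2\beta\chi v-S_0=0\ \text{ for some }|v|<1. \tag{22}
$$

For $\beta=0$ they reduce to $|S_0|<|\kappa|$ and $0<S_0/S_1<1$. This excludes $\kappa=0$ and $\kappa=1$. Every other $\kappa$ occurs: choose $b\chi$ so that $S_0$ is small and has the sign of $S_1\approx\kappa/(\kappa-1)$. For $\kappa=2$, small $\beta\ne0$ occurs by continuity. The algebra (20) is of type VI$_h$ with $h=-(1+\kappa)^2/(1-\kappa)^2$.

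The open sets considered in Sections 3.2 and 3.3 are together dense. We have therefore proved the following classification.

> **Theorem 2.** Near each point of an open dense set, a conformally flat Bianchi solution of (1) with $q\ne0$ is one of the following:
>
> 1. the metric (13), of type V or VII$_h$;
> 2. the metric (14), of type I or VII$_0$ ($K=0$), or of type III ($K<0$);
> 3. the metric (21) with $\kappa\neq0,1$, of type VI$_h$ ($h\le0$, $h\neq-1$), for which $\rho+\Lambda=-3/L^2$.
>
> Conversely, the first two are solutions wherever the quadratic in (17) has a simple root in $(-1,1)$, and the third wherever (22) holds. There are no solutions of types II, IV, VIII or IX. If $\rho+\Lambda\geq0$, or if the type is V, the solution is LRS near every point.

## 4. Some physical and geometric properties of the models

We first find the rotation of the general solution. For $X\in D$ put $j(X)=g(\nabla_Xu,e)$. The last equation in (4), with $U=V=e$, gives $g(\nabla_eu,X)=2j(X)$. Since $D$ is integrable, $du$ vanishes on $D$. The only non-zero components of the vorticity are thus $\pm\frac12j(X)$, in the plane of $e$ and $X$. The corresponding shear components are $\frac32j(X)$.

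Differentiating $dF(u)=w+dk(N^{-1}u)F$ along a fibre gives $\partial_Xw=j(X)\,\varphi e$. Now differentiate $\langle\mathrm{II}(w,w),F\rangle=0$ along $X$ and use $\langle Sw,\varphi e\rangle=2/q$. The result is

$$
j(X)=\tfrac14\,q\,\langle\mathrm{II}(w,w),dF(X)\rangle .
$$

The normal vector $\mathrm{II}(w,w)$ is orthogonal to $F$, so it lies in $dF(D)\oplus\mathbb RF$. The scalar $\omega^2=\frac12\omega_{ij}\omega^{ij}$ is therefore

$$
\omega^2=\frac{q^2}{64}\,\langle\mathrm{II}(w,w),\mathrm{II}(w,w)\rangle. \tag{23}
$$

For (13) and (14), $E$ is totally geodesic, so $j=0$. For (21), Eq. (18) shows that $\mathrm{II}(w,w)$ has length $L$. This proves the next statement.

> **Theorem 3.** The vorticity of any conformally flat solution with $q\neq0$ is given by (23). The models (13) and (14) do not rotate. The models (21) rotate everywhere, with $\omega=L|q|/8$. In particular, no conformally flat Bianchi model with heat flow and $\rho+\Lambda\ge0$ rotates.

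Homogeneity is essential in the last assertion. The position, tangent plane and second fundamental form of $\Sigma$ at one point can be chosen freely, for instance by taking a quadratic graph. The norm of $s$ fixes $\rho$, and $\langle\mathrm{II},F\rangle$ fixes $\mu$ and $q$. A component of $\mathrm{II}(w,w)$ in $dF(D)$ then fixes $\omega$ independently. So there are inhomogeneous rotating solutions with $\Lambda=0$ that satisfy the dominant energy condition strictly.

For the type V models (13), Eqs. (15) and (17) give

$$
\rho+\Lambda=\frac{3(H^2-1)}{A^2},\qquad \rho+\bar p=\frac{2(H^2-1-H')}{A^2}, \tag{24}
$$

$$
(H^2-1+cH-H')\,v^2+2cv+cH=0. \tag{25}
$$

A simple root requires $c\neq0$. If $\rho+\Lambda\ge0$, then $|H|\ge1$ and $v\neq0$, so the model is necessarily tilted. Its heat flow is then

$$
q=\frac{2c\,(H+v)}{vA^2}. \tag{26}
$$

The expansion rate of the flow is $(H\cosh\lambda+\sinh\lambda)/A$ in each direction of $D$, and $[(\cosh\lambda)'+(H+c)\cosh\lambda]/A$ along $e$. The expansion and shear scalars are therefore

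$$
A\theta=(\cosh\lambda)'+(3H+c)\cosh\lambda+2\sinh\lambda,\qquad \sqrt3\,A\sigma=\left|(\cosh\lambda)'+c\cosh\lambda-\sinh\lambda\right|. \tag{27}
$$

## 5. Particular models

### 5.1 Model I: $(A=B^n)$

Take $\Lambda=0$. In (13), the relation $A=B^n$ forces $H$ to be a constant $\alpha$, with $c=(n-1)\alpha$. Equation (24) gives $\rho=-3\bar p=3(\alpha^2-1)/A^2$, which is the solution of Pradhan and Rai (2003). It is the constant-$H$ member of a family containing an arbitrary function.

The discriminant of (25) is $4n(n-1)\alpha^2(1-\alpha^2)$. Positive density thus requires $0<n<1$, and their example $n=2$ has a real tilt only when $\rho\le0$. By Theorem 3, the rotation reported for these models is in fact zero.

### 5.2 Model II: $(\xi=\xi_0\rho^{1/2})$

Take $\Lambda=0$ and $c<0$, and impose both

$$
p=(\gamma-1)\rho,\qquad \xi=\xi_0\rho^{1/2},\qquad\text{with }\ \xi_0>0,\quad 0<\Gamma_*:=\gamma-\sqrt3\,\xi_0<\tfrac23. \tag{28}
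$$

In a flat isotropic model these laws give viscous power-law inflation (see Barrow, 1988).

Consider $H>1$ and $-1<v<0$, and put $C=\cosh\lambda$ and $\Gamma=\mu/\rho$. Equations (24) and (25) give

$$
\Gamma=-\frac{2c}3\,\frac{H(1+v^2)+2v}{v^2(H^2-1)}. \tag{29}
$$

At fixed $H$ this is a decreasing function of $C$. By (24), (27) and (28), the field equations reduce to the plane system

$$
H'=\left(1-\tfrac32\Gamma\right)(H^2-1),\qquad C'=\frac{\gamma-\Gamma}{\xi_0}\sqrt{3(H^2-1)}-(3H+c)\,C+2\sqrt{C^2-1}. \tag{30}
$$

Fix $0<\Gamma_1<\Gamma_*<\Gamma_2<\frac23$, and consider the strip $\Gamma_1\le\Gamma\le\Gamma_2$, $H\geq H_0$. With $\epsilon=H^{-1/2}$ and $v=-\epsilon V$, Eq. (29) becomes

$$
\tfrac32\Gamma(1-\epsilon^4)=-c\left[(1-2\epsilon^3V)V^{-2}+\epsilon^2\right].
$$

By the implicit function theorem, $V>0$ is smooth in $(\epsilon,\Gamma)$ up to $\epsilon=0$. The level curves $C=C_\Gamma(H)$ therefore satisfy $C_\Gamma=1+O(H^{-1})$ and $dC_\Gamma/dH=O(H^{-2})$, uniformly in the strip. There $H'/H^2$ lies between positive constants, so we may use $H$ as the independent variable. For each fixed level $\Gamma$,

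$$
C'=\frac{\sqrt3}{\xi_0}(\Gamma_*-\Gamma)H+O(1),\qquad \frac{dC_\Gamma}{dH}\,H'=O(1). \tag{31}
$$

For large $H_0$, solutions thus cross both sides $\Gamma=\Gamma_1$ and $\Gamma=\Gamma_2$ transversally and outwards. On the segment $H=H_0$, the initial points that leave through the two sides form disjoint, non-empty, relatively open sets. The segment is connected, so some solution remains in the strip for all $H\geq H_0$. This is Ważewski's (1947) argument.

On this solution $\Gamma\to\Gamma_*$. To see this, fix a small $\delta>0$. For large $H$, Eq. (31) shows that a solution in the strip cannot return from either of the regions $\Gamma\le\Gamma_*-\delta$ and $\Gamma\ge\Gamma_*+\delta$. In each region $dC/dH$ has a fixed sign and modulus at least $\mathrm{const}/H$. This is incompatible with $C$ being bounded.

It follows that $C'=o(H)$. Equation (27) then gives $A\theta=3H+o(H)$ and $A\sigma=o(H)$. By (24) and (26), both $v$ and $q/\rho$ are non-zero and $O(H^{-1/2})$. Finally,

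$$
\frac{d\ln A}{dH}=\frac{H+c}{H'}\ge\frac1H
$$

for large $H$. So $A\ge\mathrm{const}\cdot H$, and the proper time $\int A\,dH/H'$ diverges. We have proved the following.

> **Theorem 4.** Under (28), for every $c<0$ there is a tilted, heat-conducting, conformally flat type V solution that expands for an infinite proper time and satisfies
> $$\sigma/\theta\to0,\qquad v\to0,\qquad q/\rho\to0,\qquad \bar p/\rho\to\Gamma_*-1 .$$

In particular, it obeys the dominant energy condition at late times. The theorem asserts existence only. It does not say that generic solutions behave in this way.

### 5.3 Model III: rotating type VI$_h$

In (21) take $\beta=0$, $b=-1$ and $0<\kappa<1$. The conditions (22) hold for

$$
\frac1{1-\kappa}<\chi<\frac{1+\kappa}{1-\kappa},
$$

where $S_1<S_0<0$. Equations (10) and (23) give

$$
\rho=-\Lambda-\frac3{L^2},\qquad \rho+\bar p=\frac2{L^2}\left(\frac1{|S_0|}+\frac1{|S_1|}\right),\qquad |q|=\frac2{L^2\sqrt{S_0S_1}},\qquad \omega=\frac1{4L\sqrt{S_0S_1}} .
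$$

Since $\rho+\bar p>2|q|$, the null energy condition holds. The density is positive when $\Lambda<-3/L^2$. The hypothesis $\rho+\Lambda\geq0$ in Theorems 2 and 3 therefore cannot be replaced by $\rho>0$.

## 6. Conclusions

We have found locally all conformally flat spacetimes filled with a bulk viscous fluid with non-zero heat flow. This extends Stephani's perfect fluid classification to heat-conducting flows with shear and rotation. The Bianchi members are exactly the families (13), (14) and (21). Only the last one rotates, and it requires $\rho+\Lambda$ to be a negative constant.

For type V, local rotational symmetry follows from the field equations and need not be assumed. The failure to isotropize found in earlier models comes from the relation $A=B^n$, and is not forced by conformal flatness, tilt or viscosity.

As in the earlier type V work, no transport law has been imposed on the heat flow. Which of the surfaces $\Sigma$ are compatible with a causal transport law remains open.
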